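# Single polymer dynamics between no-slip walls: anomalous coil-stretch transition in a random flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a nonlinear dumbbell in a 3D white-in-time random flow confined by no-slip walls, we prove that the coil-stretch transition occurs exactly at $\lambda\tau=1$, but with critical laws that differ from the accepted ones. The tail exponent vanishes as $(1-\lambda\tau)^2$ rather than linearly, and above the transition the power law is replaced by a logarithmic one. The distribution of extensions across the transition is a universal function, which we obtain in closed form.

---

A flexible polymer in a smooth random flow unravels when the Lyapunov exponent $\lambda$ exceeds its relaxation rate $1/\tau$ [1]. In the standard theory [2–4] the probability distribution function (PDF) of the extension behaves as $R^{-1-\alpha}$ between the coil size $R_0$ and the contour length $L$, and $\alpha$ passes linearly through zero at $\lambda\tau=1$. Gerashchenko, Chevallard and Steinberg [5] observed the transition with single DNA molecules in elastic turbulence. They located it by a linear fit of $\alpha$ and obtained $\lambda\tau=0.77\pm0.20$. The theory has since been solved in white-in-time flows [6,7], extended to mean shear [8] and long correlation times [9], and tested in simulations [10,11]. A rigorous derivation for finitely extensible dumbbells in a periodic white-in-time flow has also appeared [12].

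These analytical treatments all rest on a flow in which the logarithm of the stretching has Gaussian fluctuations at long times. The experiment, however, was done in a narrow gap. Near a no-slip wall the eddy diffusivity falls as the fourth power of the distance, so fluid is held there for very long times. This is known to slow down the mixing of a scalar [13–15]. To our knowledge its effect on the critical laws of the coil-stretch transition has not been worked out.

In this Letter we solve that problem for white-in-time flows with arbitrary mean shear. The walls leave the threshold in place but change the universality class of the transition, even for molecules observed far from them.

The fluid fills the gap $0<z<h$. Its velocity is $\mathbf U(z)+\mathbf v(\mathbf r,t)$, where $\mathbf U$ is any smooth profile parallel to the walls. The field $\mathbf v$ is Gaussian with zero mean, white in time (in the Stratonovich sense), incompressible, and statistically homogeneous along the walls. It is smooth up to the walls and vanishes on them. At each interior point we require a nondegenerate covariance for $v_z$ and the eight independent components of $\nabla\mathbf v$.

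Write $\langle v_z(\mathbf r,t)v_z(\mathbf r,t')\rangle=2D(z)\delta(t-t')$. The boundary conditions force $D\simeq\mu_0z^4$ and $D\simeq\mu_h(h-z)^4$ at the two walls, and we assume $\mu_0,\mu_h>0$. An example is $\mathbf v=\nabla\times[z^2(h-z)^2\mathbf a]$, where $\mathbf a$ is smooth and homogeneous with an everywhere positive spectrum.

Let $\Phi(t,s)$ be the Jacobian matrix of the flow along a trajectory, and let $\lambda=\lim t^{-1}\ln\|\Phi(t,0)\|$. We show below that $\lambda$ is a positive constant. The walls enter the results through one time and one number,

$$t_w=\frac{(\mu_0^{-1/2}+\mu_h^{-1/2})^2}{h^2},\qquad \beta=\sqrt{\lambda t_w}.$$

A molecule moves with the fluid, and its end-to-end vector obeys

$$d\mathbf R=(\mathbf R\cdot\nabla)(\mathbf U+\mathbf v)\circ dt-\mathbf R\,\frac{dt}{\tau}-\mathbf R\,dK+\sigma\,d\mathbf B,\qquad \sigma^2=\frac{2R_0^2}{\tau}. \tag{1}$$

Here $\mathbf B$ is a Brownian motion independent of the flow, and $dK=[f(R/L)-1]\,dt/\tau$ is the nonlinear part of the spring force. We assume only that $f\ge1$, that $f(y)\le1+Cy$ for $y\le1/2$, and that $R\le L$. If the force alone does not ensure the last condition, a radial reflection at $R=L$ is included in $K$. This covers the worm-like chain used for DNA [16] and the finitely extensible nonlinear elastic (FENE) spring.

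Put $Wi=\lambda\tau$ and $\ell=\ln(L/R_0)$. In any stationary state define

$$F(x)=\Pr\{R>Le^{-x\ell}\},\qquad 0<x<1 .$$

The molecules may be sampled over the whole gap, or in any fixed layer at a positive distance from the walls. With the flow and $f$ held fixed, we prove three statements.

(i) Let $\ell\to\infty$ at fixed $Wi$. If $Wi<1$, then $F(x)\to0$. If $Wi>1$, then

$$1-F(x)\simeq\frac{\beta}{(Wi-1)\sqrt{\pi\,Wi\,\ell}}\left(\frac{c_*}{\sqrt x}-1\right), \tag{2}$$

where $c_*=1$ in a layer and $c_*=Wi$ in the whole gap. The sign $\simeq$ means that the ratio tends to one.

(ii) Let $\ell\to\infty$ and $(Wi-1)\sqrt\ell/\beta\to k$, with $k$ real. For either way of sampling,

$$F(x)\to\frac{W_k(x)}{W_k(1)},\qquad W_k(x)=\frac{1-e^{k^2x}\,\mathrm{erfc}(k\sqrt x)}{k}, \tag{3}$$

with $W_0(x)=2\sqrt{x/\pi}$. In particular, $F(x)\to\sqrt x$ at $Wi=1$.

(iii) For the linear spring ($K=0$, $L=\infty$) and $Wi<1$, define the tail exponent by $\alpha=\sup\{q:\langle R^q\rangle<\infty\}$, with the average taken over the gap. Then

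$$\alpha\simeq\frac{(1-Wi)^2}{\beta^2}\qquad\text{as }Wi\uparrow1. \tag{4}$$

These laws should be set against those for the unbounded isotropic white-in-time flow, where $\alpha=3(1/Wi-1)$ [6,7]. There the transition has width $1/\ell$, whereas here it has width $1/\sqrt\ell$. There $F(x)=x$ at the threshold, so the median extension is $(LR_0)^{1/2}$ with logarithmic accuracy; here it is $L^{3/4}R_0^{1/4}$. Above the threshold, the fraction of molecules shorter than $\sqrt{LR_0}$ falls there as a power of $R_0/L$, and here only as $[\ln(L/R_0)]^{-1/2}$.

Anomalous exponents and logarithmic tails are known in scalar multiplicative processes in which Lévy noise or heavy-tailed waiting times are imposed from outside [17,18]. In our problem they follow from the boundary condition. The proof also borrows from queueing theory the duality between a reflected walk and an exit problem [19], which we establish for the nonlinear vector equation (1).

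We turn to the proofs. Time is counted in a fixed unit, and $C,c$ denote positive constants independent of $\ell$. By incompressibility and homogeneity, the coordinate $z(t)$ of a molecule is a diffusion with generator $\partial_zD\,\partial_z$. It is uniformly distributed and never reaches a wall.

Put $a=h/3$ and $b=2h/3$. We cut the trajectory into cycles, each of which starts at $a$, runs until it hits $b$, and ends on its next return to $a$. The cycles are independent and identically distributed. Let $T$ be the duration of a cycle and $M$ its Jacobian matrix. We need three facts about them.

The first fact concerns the duration. Let $\varphi(z)$ be the mean of $e^{-\gamma t_b}$, where $t_b$ is the time needed to reach $b$ from $z<b$. It solves $(D\varphi')'=\gamma\varphi$. Since $\varphi$ is bounded and $1/D$ is not integrable, $D\varphi'$ vanishes at the wall. Hence

$$1-\varphi(z)=\gamma\int_z^b\frac{dy}{D(y)}\int_0^y\varphi(y')\,dy', \tag{5}$$

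which gives $0\le1-\varphi\le\min(1,C\gamma/z^2)$.

Set $z=\zeta\sqrt{\gamma/\mu_0}$ and let $\gamma\to0$. Every limit point of $\varphi$ is a bounded solution of $(\zeta^4\varphi')'=\varphi$ that tends to 1 at infinity. The only such solution is $(1+1/\zeta)e^{-1/\zeta}$, for which $\int_0^\infty(1-\varphi)\,d\zeta=1$. By dominated convergence, the inner integral in (5) equals $y-\sqrt{\gamma/\mu_0}+o(\sqrt\gamma)$, uniformly for $a\le y\le b$. The return leg is treated in the same way. Multiplying the two transforms gives $\langle T\rangle=h\int_a^b dy/D$ and

$$\langle e^{-\gamma T}\rangle=1-\gamma\langle T\rangle+\langle T\rangle\sqrt{t_w}\,\gamma^{3/2}+o(\gamma^{3/2}). \tag{6}$$

By the Tauberian theorem [20], this is equivalent to

$$\Pr\{T>t\}\simeq\langle T\rangle\sqrt{t_w/4\pi}\;t^{-3/2}. \tag{7}$$

The second fact is that a long cycle produces little stretching. Each cycle carries a random variable $Z\ge0$, with $\langle e^{cZ}\rangle<\infty$, such that

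$$\ln\|\Phi(t,s)^{\pm1}\|\le Z+\sqrt{Z|t-s|} \tag{8}$$

for all $s,t$ in the cycle.

To show this, put $w=z(h-z)/h^2$ and $I=\int w^2dt$, the integral being over the cycle. Define $V$ on $(0,b]$ by $DV'=-\int_0^zw$ and $V(b)=1$. Then $c/w\le V\le C/w$, so that $(DV')'=-w\le-cw^2V$. Thus $V\exp(c\int w^2dt)$ is a positive supermartingale on the first leg, and the same construction applies to the second. It follows that $I$ and $\ln(1/\min w)$ have exponential tails.

Next represent a line element $\boldsymbol\rho$ by $\tilde{\boldsymbol\rho}=(\rho_x,\rho_y,\rho_z/w)$, and call its propagator $\tilde\Phi$. With $i,j$ tangential, the matrix that drives $\tilde{\boldsymbol\rho}$ has the entries

$$\partial_jv_i,\qquad w\,\partial_z(U_i+v_i),\qquad \partial_jv_z/w,\qquad \partial_zv_z-v_zw'/w .$$

All are smooth and $O(w)$. So is the Itô correction, because $\mathbf v=O(w)$. Hence $\ln|\tilde{\boldsymbol\rho}|$ has a drift $O(w)$ and a martingale part $m$ with $d[m]=O(w^2)\,dt$.

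Apply the maximal inequality to $e^{m-[m]/2}$. For each integer time $n$ in the cycle, the quantity

$$X_n=\sup_{t\ge n}\Big\{\ln\|\tilde\Phi(t,n)\|-C\int_n^tw\,dt'\Big\}$$

exceeds $y$ with conditional probability at most $Ce^{-y}$. Since $\langle T\rangle<\infty$, $\max_nX_n$ also has an exponential tail.

For $s\le t$ take $n=\lfloor s\rfloor$ and write $\Phi(t,s)=\Phi(t,n)\Phi(s,n)^{-1}$. We have $\|\Phi\|\le\|\tilde\Phi\|/\min w$, and $\|\Phi^{-1}\|\le\|\Phi\|^2$ because $\det\Phi=1$. Together with $\int_s^tw\,dt'\le\sqrt{I(t-s)}$, these bounds prove (8). By (7) and Hölder's inequality, $A=Z+\sqrt{ZT}$ has a finite second moment.

The third fact is that each cycle randomizes directions. The pair formed by $z$ and the direction $\mathbf n$ of a line element is an elliptic diffusion in $[a,b]\times S^2$. By elliptic regularity and Hopf's lemma, its exit density on $z=a$, for a start at $z=h/2$, lies between two positive constants. We sum over the successive passages from $b$ to $h/2$. Whatever the initial state, the direction at the end of a passage to $b$ and then to $a$ therefore has a density between $c$ and $C$.

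The upper bound implies, for such a direction and any matrix $\Pi$ independent of it,

$$\Pr\{|\Pi\mathbf n|<\eta\|\Pi\|\}\le C\eta . \tag{9}$$

The lower bound implies that the Markov operator $Q$ of the chain $\mathbf n\to\mathbf n'=M\mathbf n/|M\mathbf n|$ mixes exponentially in the supremum norm. Let $\Lambda$ be the stationary mean of $g(\mathbf n)=\langle\ln|M\mathbf n|\rangle$. Then $\chi=\sum_{j\ge0}(Q^jg-\Lambda)$ is bounded, and for every $\mathbf n$

$$\xi=\ln|M\mathbf n|+\chi(\mathbf n')-\chi(\mathbf n)-\Lambda\quad\text{satisfies}\quad\langle\xi\rangle=0,\quad|\xi|\le A+C. \tag{10}$$

The logarithmic stretching over $j$ cycles is thus $j\Lambda$, plus a martingale of variance $O(j)$, plus a bounded term. In particular $\Lambda=\lambda\langle T\rangle$.

The pair $(z,\Phi)$ is elliptic too, so $M$ has a density on $SL(3,\mathbb R)$ and its support generates that group. By Furstenberg's theorem [21], independent unimodular matrices with $\langle\ln\|M\|\rangle<\infty$ that generate a noncompact, strongly irreducible group have a positive exponent. Hence $\lambda>0$.

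We now relate the molecule to a random walk. Observe it at time 0 and number the cycles backward, with starting times $0\ge t_0>t_1>\dots$. Cycle 0 covers the time of observation and has the length-biased law. Cycles $1,2,\dots$ have the ordinary law and are independent of it. Define

$$S_j=j\Lambda-\frac{|t_j|}{\tau}=-\frac{|t_0|}{\tau}+\sum_{i=1}^j\Big(\Lambda-\frac{T_i}{\tau}\Big).$$

Let $p(x)$ be the probability that $S_0,S_1,\dots$ rises above $(1-x)\ell$ before it falls below $-x\ell$. We claim that for small fixed $\delta>0$ and $\ell^{5/4}\le N\le\ell^2$,

$$p(x-\delta)-e_N\le F(x)\le p(x+\delta)+e_N . \tag{11}$$

Here $e_N$ is $O(N/\ell^2)$ plus the probability that one of the two exit problems is undecided after $N$ steps. Sampling in a layer conditions on cycle 0 only. It changes the law of $S_0$ and multiplies the error probabilities by a constant.

To prove (11), fix $\varepsilon$ much smaller than $\delta$, $x-\delta$ and $1-x-\delta$. Write $X\lesssim Y$ if $X\le e^{C\varepsilon\ell}Y$ for large $\ell$, with $C$ an absolute constant. Outside an event of probability $O(N/\ell^2)$, the flow has four properties:

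(a) $|t_N|\le\ell^4$.

(b) $A_j\le\varepsilon\ell$ for $0\le j\le N$.

(c) $\big|\ln\|M_1\cdots M_j\|-j\Lambda\big|\le\varepsilon\ell$ for $j\le N$.

(d) $\|\Phi(t,s)^{\pm1}\|\le e^{\varepsilon\ell}$ for $s,t\in[-\ell^4,0]$ with $|t-s|\le1$.

Under the length-biased law, $Z_0$ keeps an exponential tail and $\Pr\{T_0>t\}=O(t^{-1/2})$. This gives $\Pr\{A_0>\varepsilon\ell\}=O(\ell^{-7/8})$. Markov's and Chebyshev's inequalities then give (a) and (b). Property (d) holds because $\Phi$ solves a linear equation with bounded coefficients.

For (c), follow a fixed vector forward from $t_{N+1}$. By (10) and Doob's inequality, its logarithmic stretching from $t_j$ to $t_0$ is within $\varepsilon\ell/2$ of $j\Lambda$ for all $j\le N$, except with probability $O(N/\ell^2)$. Its direction at $t_j$ is independent of $M_1\cdots M_j$, so (9) converts this into (c).

Put $\Psi(s)=e^{s/\tau}\Phi(0,s)$ and $S_{-1}=0$. Properties (b) and (c) give, for $j\le N$,

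$$e^{S_j}\lesssim\|\Psi(s)\|\lesssim e^{S_{j-1}}\ \text{ for }s\le0\text{ in cycle }j,\qquad \|\Psi(t_j)\|\lesssim e^{S_j}. \tag{12}$$

By (1), the vector $\mathbf Y=\Psi\mathbf R$ obeys $d\mathbf Y=-\mathbf Y\,dK+\sigma\Psi\,d\mathbf B$. Define $\mathbf J(s)=\sigma\int_s^0\Psi\,d\mathbf B$ and $\omega(s)=e^{K(s)-K(0)}$. Integration by parts yields

$$\mathbf R(0)=\omega(s)\,[\mathbf Y(s)+\mathbf J(s)]+\int_s^0\mathbf J(r)\,d\omega(r). \tag{13}$$

Since $\omega$ increases to 1, the right side is a convex combination. This is how we control the nonlinearity.

Given the flow, $\mathbf J$ is a Gaussian martingale in reversed time, with total variance $\Delta^2(s)=\sigma^2\int_s^0\mathrm{tr}\,\Psi\Psi^T\,dr$. Moreover $\mathbf J(s)$ is independent of $\mathbf Y(s)$. For small $\eta$, each of the bounds

$$\max_{s\le r\le0}|\mathbf J(r)|\le\frac{\Delta(s)}{\eta},\qquad |\mathbf Y(s)+\mathbf J(s)|\ge\eta\max\{|\mathbf Y(s)|,\Delta(s)\} \tag{14}$$

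fails with conditional probability $O(\sqrt\eta)$. The first is Doob's inequality. For the second, use Chebyshev's inequality if $|\mathbf Y|>\Delta/\sqrt\eta$. Otherwise use a component of $\mathbf J$ with variance at least $\Delta^2/3$. With $\eta=e^{-\varepsilon\ell}$, we may assume (14) at all $t_j$ with $j\le N$ and at all integer times in $[-\ell^4,0]$.

Suppose first that the walk falls below $-x'\ell$ at step $j\le N$, without having exceeded $(1-x')\ell$. By (12), $\|\Psi(t_j)\|\lesssim e^{-x'\ell}$ and $\Delta(t_j)\lesssim R_0e^{(1-x')\ell}=Le^{-x'\ell}$. Equation (13) with $R(t_j)\le L$ gives $R(0)\lesssim Le^{-x'\ell}$. Taking $x'=x+\delta$ proves the upper bound in (11).

The lower bound requires that the molecule not be misaligned with the subsequent stretching. We show that, up to an exponentially small probability,

$$|\mathbf Y(s)|\gtrsim\|\Psi(s)\|\,R(s)\quad\text{for all integers }s\in[t_N,0]. \tag{15}$$

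Let $\theta$ be the end of the first passage to $b$ and then to $a$ after time $s$. The interval $[s,\theta]$ lies within two cycles, so (15) follows from (b) if $\theta>0$. In any case, the direction of $\Phi(\theta,s)\mathbf R(s)$ has a bounded density. It is independent of the product $\Pi_i$ of the next $i$ cycle matrices, so we may apply (9) with $\eta=e^{-\varepsilon\ell}$ to all $i\le N$. If $\theta\le0$, then $\Phi(0,s)=\Phi(0,t_0)\,\Pi_i\,\Phi(\theta,s)$ for one such $i$, and (b) gives (15).

Now put $L'=Le^{-3\varepsilon\ell}$. If $R\le L'$ throughout $[s,0]$, with $s\ge t_N$ an integer, then $1-\omega(s)\le C\ell^4e^{-3\varepsilon\ell}$. Equations (13) and (14) then give

$$R(0)\gtrsim\max\{|\mathbf Y(s)|,\Delta(s)\}. \tag{16}$$

Suppose that the walk exceeds $(1-x')\ell$ at step $j\le N$, without having fallen below $-x'\ell$. Let $s_1=\lceil t_j\rceil$. By (12) and (d), we have $s_1\le-1$, $\Delta(s_1)\gtrsim Le^{-x'\ell}$, and $\|\Psi\|\gtrsim e^{-x'\ell}$ on $[s_1,0]$. If $R<L'$ on all of $[s_1,0]$, then (16) gives $R(0)\gtrsim Le^{-x'\ell}$.

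Otherwise let $s_*$ be the last time at which $R\ge L'$, and let $s=\lceil s_*\rceil$. Apply (13) to $[s_*,s]$, with $s$ as the final time. The increment of $K$ on this interval is negligible. By (d) and Doob's inequality, the thermal terms are $\lesssim R_0$ on all unit intervals in $[-\ell^4,0]$, up to an exponentially small probability. Hence $R(s)\gtrsim L$, and (15) and (16) again give $R(0)\gtrsim Le^{-x'\ell}$. Taking $x'=x-\delta$ completes the proof of (11).

Statement (ii) now follows from the exit problem. By (6), one step of the walk satisfies

$$\ln\langle e^{q(\Lambda-T/\tau)}\rangle=\frac{\langle T\rangle}{\tau}\Big[(Wi-1)\,q+\sqrt{t_w/\tau}\;q^{3/2}\Big]+o(q^{3/2}), \tag{17}$$

uniformly for $\tau$ near $1/\lambda$. Divide $S$ by $\ell$ and count steps in units of $\ell^{3/2}\tau/(\beta\langle T\rangle)$. The starting point tends to zero, and the Laplace exponent tends to $\psi(q)=kq+q^{3/2}$.

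For sums of independent identically distributed terms, convergence at one time implies convergence of paths [22]. The limit is therefore the Lévy process with exponent $\psi$, which has no upward jumps. Such a process exceeds $1-x$ before falling below $-x$ with probability $W(x)/W(1)$, where $W$ has the Laplace transform $1/\psi$ [23]. Inverting $1/[q(k+\sqrt q)]$ gives $W=W_k$.

The limit process has unbounded variation and crosses a level as soon as it reaches it. Thus $p(x)\to W_k(x)/W_k(1)$, and the exit takes $O(\ell^{3/2})$ steps. Choosing $N=\ell^{7/4}$ in (11) and letting $\delta\to0$ proves (3).

For (i), take $N=\ell^{5/4}$. The walk has a fixed nonzero drift, so from any point it exits within $C\ell$ steps with probability at least $1/2$. Hence $e_N=O(\ell^{-3/4})$. If $Wi<1$, the walk has a finite maximum and $p(x)\to0$.

Let $Wi>1$, and put $G(y)=\sqrt{t_w/(\pi\tau y)}$. We use Veraverbeke's theorem [24]. For a walk with mean step $-d<0$ and a regularly varying upper tail, the probability that the maximum exceeds $y$ is asymptotic to $d^{-1}\int_y^\infty\Pr\{\text{step}>y'\}\,dy'$. Applied to $S_0-S_j$, with (7), it gives

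$$H(y)\equiv\Pr\{\min_j(S_j-S_0)<-y\}\simeq\frac{G(y)}{Wi-1}.$$

In the whole gap, $\Pr\{S_0<-y\}=\langle T\rangle^{-1}\int_{\tau y}^\infty\Pr\{T>t\}\,dt\simeq G(y)$. In a layer, the time that a cycle spends there is at most $CI$. The same probability is then at most $C\langle I\,\mathbf 1_{T>\tau y}\rangle=O(1/y)$, by Hölder's inequality. Regularly varying tails of independent variables add, so

$$\Pr\{\min_jS_j<-y\}\simeq\frac{c_*\,G(y)}{Wi-1}.$$

The walk overshoots the upper level by at most $\Lambda$. The Markov property therefore gives

$$\Pr\{\min_jS_j<-x\ell\}=1-p(x)+p(x)\,H(\ell)\,[1+o(1)].$$

Thus $1-p(x)\simeq[c_*G(x\ell)-G(\ell)]/(Wi-1)$. With (11) and $\delta\to0$, this proves (2).

It remains to prove (iii). For the linear spring $\mathbf R(0)=\mathbf J(-\infty)$, which is Gaussian given the flow. So $\langle R^q\rangle$ is finite exactly when $\langle\Delta^q(-\infty)\rangle$ is finite. Put

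$$P_j=e^{-(T_1+\dots+T_j)/\tau}M_1\cdots M_j,\qquad r_j=\langle\|P_j\|^q\rangle .$$

In cycle $j+1$, $\Psi(s)$ is the product of three independent factors: $\Psi(t_0)$, $P_j$ and $e^{(s-t_j)/\tau}\Phi(t_j,s)$. By (8), the first has norm at most $e^{CZ_0}$, and the last has norm at most $e^{CZ_{j+1}-(t_j-s)/2\tau}$. For small $q$, the subadditivity of $y^{q/2}$ gives the upper bound in

$$c\,\sup_jr_j\le\langle\Delta^q(-\infty)\rangle\le C\Big(1+\sum_jr_j\Big). \tag{18}$$

The lower bound follows by keeping one cycle and using the smallest singular values of the two outer factors.

Let $E(\mathbf n)=\langle e^{q(\xi+\Lambda-T/\tau)}\rangle$, with $\xi$ from (10). Reverse the order of the independent factors in $P_j$ and iterate over cycles. Since $\chi$ is bounded,

$$c\,(\inf E)^j\le r_j\le C\,(\sup E)^j .$$

Because $\langle\xi\rangle=0$, the difference between $E$ and $\langle e^{q(\Lambda-T/\tau)}\rangle$ is $e^{q\Lambda}$ times

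$$q\,\langle(e^{-qT/\tau}-1)\,\xi\rangle+\langle e^{-qT/\tau}(e^{q\xi}-1-q\xi)\rangle .$$

By (6), $\langle(1-e^{-qT/\tau})^2\rangle=O(q^{3/2})$, so the Cauchy–Schwarz inequality bounds the first term by $Cq^{7/4}$. The second term is at most $Cq^2\langle(1+A)^2e^{CqZ}\rangle=O(q^2)$, because $A\le T/\tau+CZ$.

Hence $\ln E$ has the expansion (17), uniformly in $\mathbf n$. Take $q=(1\mp\delta)(1-Wi)^2/\beta^2$, with $Wi$ close to 1. The upper sign gives $\sup E<1$, and the lower sign gives $\inf E>1$. By (18), $\langle R^q\rangle$ is finite in the first case and infinite in the second. This proves (4).

We return to the criterion used in Ref. [5]. By (i), neither nonlinear elasticity nor the inhomogeneity of this flow moves the long-chain threshold from $\lambda\tau=1$. The walls do, however, bias its determination from the condition $\alpha=0$.

A power-law fit to the limiting PDF (3) measures the local exponent $\alpha_{\rm fit}=W_k''(x)/[\ell\,W_k'(x)]$. At the true threshold this is already negative, and equals $-1/[2\ln(L/R)]$. It vanishes for $k<0$, when $y=|k|\sqrt x$ solves

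$$y^2+\sqrt\pi\,y^3e^{y^2}(1+\mathrm{erf}\,y)=\tfrac12 ,$$

that is, at $y\approx0.45$. In the scaling limit, a fit made around the extension $R$ therefore places the transition at

$$Wi_{\rm fit}\approx1-\frac{0.45\,\beta}{\sqrt{\ln(L/R)}} .$$

We do not claim that this accounts for the measured value 0.77. For the DNA of Ref. [5], $\ell\approx3.4$, which is far from asymptotic. In addition, $\tau$ was fitted there to the decay of $R^2$, a convention that differs from Eq. (1) by a factor of two.

Our proofs concern passive, point-like dumbbells in white-in-time flows, and the following remarks are only estimates. Near a wall, any flow with a finite correlation time acts as a white one with $D\propto z^4$ [13,14], so we expect the same exponents there. The number $\beta$ should be of order one when the flow is smooth on the scale of the gap, as in elastic turbulence. It should be small when the viscous sublayer is thin, which would explain why simulations of inertial channel turbulence agree with the standard theory [11]. For $\beta\sim1$, Brownian motion of the centre of mass cuts off the trapping times at about $\tau h/R_0$. This far exceeds the time $\tau\ell$ that matters above, since $h/R_0>e^\ell$ for any molecule smaller than the cell. Equations (2)–(4) are thus the natural predictions to test with long molecules in such flows.

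---

[1] J. L. Lumley, Symp. Math. **9**, 315 (1972).

[2] E. Balkovsky, A. Fouxon, and V. Lebedev, Phys. Rev. Lett. **84**, 4765 (2000).

[3] M. Chertkov, Phys. Rev. Lett. **84**, 4761 (2000).

[4] G. Boffetta, A. Celani, and S. Musacchio, Phys. Rev. Lett. **91**, 034501 (2003).

[5] S. Gerashchenko, C. Chevallard, and V. Steinberg, Europhys. Lett. **71**, 221 (2005); arXiv:nlin/0404045.

[6] A. Celani, S. Musacchio, and D. Vincenzi, J. Stat. Phys. **118**, 531 (2005).

[7] M. Martins Afonso and D. Vincenzi, J. Fluid Mech. **540**, 99 (2005).

[8] M. Chertkov, I. Kolokolov, V. Lebedev, and K. Turitsyn, J. Fluid Mech. **531**, 251 (2005).

[9] S. Musacchio and D. Vincenzi, J. Fluid Mech. **670**, 326 (2011).

[10] J. R. Picardo, E. L. C. VI M. Plan, and D. Vincenzi, J. Fluid Mech. **969**, A24 (2023).

[11] F. Bagheri, D. Mitra, P. Perlekar, and L. Brandt, Phys. Rev. E **86**, 056314 (2012).

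[12] F. Butori and Y. Tahraoui, arXiv:2605.15742.

[13] M. Chertkov and V. Lebedev, Phys. Rev. Lett. **90**, 034501 (2003).

[14] V. V. Lebedev and K. S. Turitsyn, Phys. Rev. E **69**, 036301 (2004).

[15] A. Chernykh and V. Lebedev, JETP **113**, 352 (2011).

[16] J. F. Marko and E. D. Siggia, Macromolecules **28**, 8759 (1995).

[17] A. van Kan, A. Alexakis, and M.-E. Brachet, Phys. Rev. E **103**, 052115 (2021); A. van Kan and F. Pétrélis, arXiv:2210.10197.

[18] *Singularities, edges and tails of the stationary density of systems driven by heavy-tailed intermittent forcing*, arXiv:2612.26676.

[19] D. Siegmund, Ann. Probab. **4**, 914 (1976).

[20] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Theorem 8.1.6.

[21] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[22] A. V. Skorokhod, Theory Probab. Appl. **2**, 138 (1957).

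[23] A. E. Kyprianou, *Fluctuations of Lévy Processes with Applications* (Springer, 2014), Theorem 8.1.

[24] N. Veraverbeke, Stoch. Proc. Appl. **5**, 27 (1977).
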